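# Sub-ballistic spreading of coined quantum walks on percolation lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

A coined quantum walk on a perfect lattice spreads linearly in time. Simulations on two-dimensional percolation lattices have suggested fractional scaling instead, but they cannot decide whether a very small density of defects changes the exponent at long times. We prove that it does. For every percolation probability $p<1$, the mean distance travelled by the Grover walk in $t$ steps is at most $Ct^{\alpha}$ with $\alpha<1$. This holds for any initial coin state, for bond and site percolation in two dimensions, and for bond percolation in all higher dimensions. A bound of the same form holds on almost every individual lattice. The proof uses rare dead-end structures in the lattice as sources of almost uniformly random reflection phases.

## 1 Introduction

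The fast spreading of a quantum walk comes from interference, so it is sensitive to imperfections in the underlying graph. Percolation lattices are a simple setting in which to measure this sensitivity. Leung, Knott, Bailey and Kendon [1] simulated the Grover walk on two-dimensional bond and site percolation lattices for up to 140 steps. They fitted the mean distance to $t^\alpha$, and found that $\alpha$ climbs steeply to one as the percolation probability $p$ approaches one. They left open whether arbitrarily rare defects disrupt the walk at long times, and suggested that the climb might sharpen into a step at $p=1$. Duda et al. [2] later simulated split-step walks for up to $10^4$ steps, and saw at most diffusive spreading for all the values $p<1$ they tried.

Rigorous results concern other regimes. Kollár et al. [3] treat finite graphs whose edges are redrawn at each step. For static disorder on the line, localization was proved by Joye and Merkli [4] and by Ahlbrecht, Scholz and Werner [5], and Abdul-Rahman, Jackson and Salah [6] give criteria for zero velocity. In higher dimensions, Joye [7] and Joye, Schaefer and Warzel [8] prove localization for walks with random phases and nearly confining coins. For the Anderson model, a recent preprint [9] establishes pure point spectrum in two dimensions with uniformly distributed potentials, and Li, Liu and Zhang [10] treat Bernoulli potentials near the spectral edge. None of these results applies to the walk of [1], whose disorder is discrete and may be arbitrarily dilute. We know of no earlier proof that its mean distance is even $o(t)$ for $p$ close to one.

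In this work we prove a power-law bound for every $p<1$. The starting point is the voltage probe of Büttiker [11]. Averaging over the reflection phase of one side branch is equivalent to attaching one such probe; see Förster et al. [12], who also note that the equivalence fails for several probes. We use an inequality that does survive for many probes. Percolation supplies no continuous random phases, so the main task is to imitate them with finite subgraphs, accurately and at almost all frequencies.

We first define the walk and its scattering matrix. We then study a line decorated with teeth and loops, and show that its reflection phase can be tuned with exponential accuracy. These decorated lines are used to bound the transmission through a percolation slab, from which the spreading rate follows. The final section discusses what remains open.

## 2 Walk on percolation lattices

In bond percolation on $\mathbb Z^d$, each edge is independently open with probability $p$. In site percolation the sites are chosen in this way, and an edge is open when both its ends are. Degrees count open edges, and a *leaf* is a vertex of degree one.

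The basis states are $|x,e\rangle$, where $e$ is a lattice edge at $x$. The shift $\mathbf S$ exchanges $|x,e\rangle$ and $|y,e\rangle$ for $e=\{x,y\}$. The coin at $x$ is

$$
\mathbf C_x=\lambda_x|1_x\rangle\langle 1_x|-1,\qquad |1_x\rangle=\sum_{e\text{ open}}|x,e\rangle , \tag{1}
$$

where $\lambda_x=2/\deg x$ if $\deg x\ge2$, and $\lambda_x=0$ otherwise. One step is $U=\mathbf S\mathbf C$. States on closed edges never mix with those on open edges. For $d=2$ these are exactly the operators of [1], including the minus sign on reflection from a leaf.

Let $\bar r(t)$ be the expected distance from the origin after $t$ steps of a walk started there. Brackets $\langle\cdot\rangle$ denote the average over lattices. Constants $c,C>0$ depend only on $d$ and $p$.

**Theorem 1.** *Let $0<p<1$, and consider bond percolation with $d\ge2$ or site percolation with $d=2$. There is $\alpha=\alpha(d,p)<1$ such that*

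$$
\langle\bar r(t)\rangle\le Ct^{\alpha}\qquad\text{for all }t\ge1 .
$$

*The initial coin state is arbitrary and may depend on the lattice. There is also $\alpha'<1$ such that, on almost every lattice, $\bar r(t)\le t^{\alpha'}$ for all large $t$.*

Since the distance never exceeds $t$, the root mean square distance has average at most $Ct^{(1+\alpha)/2}$.

### 2.1 Scattering

We use a scattering description in the spirit of Feldman and Hillery [13]. A *network* is a finite graph with the walk (1), in which some leaves are declared to be *ports*. We identify a port with the state on its open edge. Let $\Pi$ project off the ports, and put

$$
K=U\Pi,\qquad G(z)=(1-zK)^{-1}.
$$

For $z=e^{i\omega}$ and an input $\xi$ supported on the ports, the stationary wave solves

$$
\psi=zU(\Pi\psi+\xi),\qquad\text{so that}\qquad \psi=zGU\xi . \tag{2}
$$

Only finitely many networks occur in each argument below. We ignore the finitely many $\omega$ at which one of their resolvents $G$ is singular.

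The amplitude arriving at $x$ along $e$ is $\psi(x,e)$. The amplitude leaving is $\chi(x,e)$, where $\chi=\mathbf C(\Pi\psi+\xi)$. Both vanish on closed edges. We write $s_x(\psi)=\sum_e\psi(x,e)$, and $\psi_a$ for the wave with unit input at port $a$.

The output $W\xi=(1-\Pi)\psi$ defines the scattering matrix. Taking norms in (2) shows that $W$ is unitary. It is also symmetric, because for $|z|<1$

$$
W=-\sum_{n\ge0}z^{n+1}(1-\Pi)(\mathbf S\mathbf C\Pi)^n\mathbf S(1-\Pi),
$$

and both $\mathbf S$ and $\mathbf C\Pi$ are symmetric. As a function of $z$, it is rational and bounded in the disc.

For a unit vector $\eta$, set $\Theta(z)=\langle\eta|2G(z)-1|\eta\rangle$. Then

$$
\Theta(0)=1,\qquad \operatorname{Re}\Theta(z)=\langle\eta|G(1-|z|^2KK^\dagger)G^\dagger|\eta\rangle\ge0 . \tag{3}
$$

On the circle the last expression equals $\sum_a|\langle\eta|\psi_a\rangle|^2$. The mean value property and Fatou's lemma therefore give

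$$
\int_0^{2\pi}\sum_a|\psi_a(x,e)|^2\,\frac{d\omega}{2\pi}\le1 . \tag{4}
$$

### 2.2 Random reflection phases

To *close* a port $q$ with a phase $\rho$, $|\rho|=1$, we impose $\xi_q=\rho\,(W\xi)_q$. Write $\sigma=W_{qq}$ and $u=(W_{aq})_{a\ne q}$, so that $\|u\|^2=1-|\sigma|^2$. The scattering matrix on the other ports becomes

$$
W^\rho_{ab}=W_{ab}+\frac{\rho\,u_au_b}{1-\sigma\rho}, \tag{5}
$$

with the last term omitted if $u=0$. It is again symmetric and unitary. When several ports are closed, norm conservation shows that the resulting linear equations determine the output uniquely. The order of closing is therefore irrelevant.

Give each port $a$ a real label $j_a$, and define

$$
\mathcal E(W)=\sum_{a,b}|W_{ab}|^2(j_a-j_b)^2 .
$$

**Lemma 2.** *Let $W$ be symmetric and unitary, and let $\rho$ be uniform on the unit circle.*

*(a) The mean of $\mathcal E(W^\rho)$ is at most $\mathcal E(W)$.*

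*(b) If $\rho'$ is a unimodular function of $\rho$ with $|\rho'-\rho|\le\delta$, the mean trace norm of $W^\rho-W^{\rho'}$ is at most $C\delta$.*

*Proof.* We may assume $u\neq0$. The function $\rho/(1-\sigma\rho)$ has mean zero and mean square $\|u\|^{-2}$. So $|W^\rho_{ab}|^2$ has mean $|W_{ab}|^2+|u_a|^2|u_b|^2/\|u\|^2$. Expanding the square around $j_q$ gives

$$
\sum_{a,b}\frac{|u_a|^2|u_b|^2}{\|u\|^2}(j_a-j_b)^2\le2\sum_a|u_a|^2(j_a-j_q)^2 .
$$

The right side is the contribution of $q$ to $\mathcal E(W)$, which proves (a).

In (b), the trace norm is $|\beta(\rho)-\beta(\rho')|$, where $\beta(\rho)=\|u\|^2\rho/(1-\sigma\rho)$. This is at most the integral of $|\beta'|$ over an arc of length $C\delta$ centred at $\rho$. Since $|\beta'|=(1-|\sigma|^2)/|1-\sigma\rho|^2$ is a Poisson kernel, it has mean one, and (b) follows. ∎

## 3 Walk on a decorated line

### 3.1 Wires, teeth and loops

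Attach a finite rooted graph to a port $q$, by identifying its root with $q$. An amplitude arriving along the old edge then leaves along it multiplied by $-\rho$, for some unimodular $\rho(\omega)$. The effect is to close the port with phase $\rho$. We write $\rho=e^{2i\varphi}$ and call $\varphi\in\mathbb R/\pi\mathbb Z$ the *angle* of the graph. A single vertex has angle zero.

At a vertex of degree at least two, equation (1) says that $\psi+\chi$ is the same on all open edges, and that $\psi-\chi$ sums to zero over them. On the edge feeding a rooted graph,

$$
\frac{\psi-\chi}{\psi+\chi}=i\cot\varphi .
$$

Hence $\cot\varphi$ adds over branches in parallel. This gives three ways to extend a rooted graph.

- A *wire* step joins a new root to the old one by an edge. It acts by $R_\omega:\varphi\mapsto\varphi+\omega$.
- A *tooth* is a dangling path of $m\le10$ edges at the root. It acts by $\cot\varphi\mapsto\cot\varphi+\cot m\omega$.
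- A *loop* joins a new root to the old one by two paths of $m\ge4$ edges each. The wave divides equally between them, so the action is $\Delta^{-1}R_{m\omega}\Delta$, where $\Delta:\tan\varphi\mapsto2\tan\varphi$.

A *reflector* is a graph built from one vertex by these operations, with at least two wire steps before and after each tooth or loop. Its length counts one for each wire step and $m$ for each loop.

Draw the wires along an axis, the teeth perpendicular to it, and the loops as rectangles of height two. A reflector of length $n$ is then an induced subgraph of $[0,n]\times[-10,10]$, so it can occur in either kind of percolation.

### 3.2 Tuning the phase

**Lemma 3.** *There is an absolute constant $B$ with the following property. For $0<\delta<1/2$ and $\omega\notin\frac\pi2\mathbb Z$, every arc of length $\delta$ contains the angle of a reflector of length at most*

$$
B\Big(\log\frac1\delta+\frac1{|\sin\omega|}+\log\frac1{|\cos\omega|}\Big).
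$$

*Proof.* Angles depend only on $\omega$ modulo $\pi$, and change sign with $\omega$. The method is to pull a target arc back by expanding maps, as in a continued fraction algorithm.

*Step 1: frequencies near $0$.* Suppose that $b\omega\equiv\theta\pmod\pi$, with $b\in\{1,2\}$ and $\theta>0$ small. Write angles as $\varphi=\theta x$. Then $b$ wire steps send $x$ to $x+1$.

The inverse action of a tooth of length $5b$ is given by $\cot\theta x'=\cot\theta x-\cot5\theta$. As $\theta\to0$, it converges in $C^1[3,4]$ to $x'=5x/(5-x)$. For small $\theta$ it therefore maps $[3,4]$ into $[7,21]$, with derivative at least two.

Take an interval in $[5,X]$ of length $\delta$. If it contains an integer, a bare wire has its value of $x$ in the interval. Otherwise, subtract an integer $j\ge2$ to move the interval into $(3,4)$, and apply the inverse tooth map. The result lies in $[7,21]$ and is at least twice as long. A reflector for the new interval, followed by a tooth and $bj$ wire steps, is a reflector for the old one.

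The process stops after $O(\log(1/\delta))$ rounds. It produces a reflector of length $O(X+\log(1/\delta))$. Taking $b=1$ and $X=6+\pi/\omega$ proves the lemma for $\omega$ near $0$.

*Step 2: frequencies near $\pi/2$.* Let $\omega=(\pi+\theta)/2$ with $\theta>0$ small. Let $Z$ be the action of a loop with $m=5$ followed by three wire steps. It is an orientation-preserving homeomorphism with Lipschitz constant at most four. At $\theta=0$ it is $\tan\varphi\mapsto4\tan\varphi$. Thus on $[0,\pi/2]$,

$$
Z(\varphi)-\varphi\ge c\min(\varphi,\pi/2-\varphi)-C\theta,\qquad Z(\varphi)\le4\varphi+C\theta .
$$

Fix a large constant $D$. The orbit of $D\theta$ increases past $\pi/2-D\theta$ within $O(\log(1/\theta))$ iterations, and $Z(D\theta)\le5D\theta$. The corresponding images of $[D\theta,5D\theta]$ therefore cover $[D\theta,\pi/2-D\theta]$.

Two wire steps rotate by $\theta$, and one rotates by $(\pi+\theta)/2$. So $O(D)$ further wire steps suffice to cover the whole circle. Step 1 with $b=2$ approximates any point of $[D\theta,5D\theta]$, and the iterations magnify the error by at most $\theta^{-C}$. The total length needed is $O(\log(1/\delta)+\log(1/\theta))$.

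*Step 3: the remaining frequencies.* Fix $\omega_0\notin\frac\pi2\mathbb Z$. We first find an operation $E$ which, at $\omega_0$, is an elliptic Möbius map of infinite order, together with an operation $E'$ outside the circle group $\mathcal K$ that $E$ densely generates.

If $\omega_0/\pi$ is irrational, take $E$ to be a wire step. Take $E'$ to be a loop with $m=4$ followed by two wire steps, which is not a rotation.

Otherwise $R_{\omega_0}$ has finite order $n\ge3$. Choose $m\ge4$ with $m\omega_0\equiv\pi/n\pmod\pi$, and let $E$ be a loop of length $m$ followed by $m$ wire steps. As a matrix of determinant one, $E$ has trace

$$
2-\tfrac92\sin^2(\pi/n)=2-\tfrac98y,\qquad y=2-2\cos(2\pi/n).
$$

This lies in $(-2,2)$, so $E$ is elliptic. If $E$ had finite order, its trace would be an algebraic integer. Since $y$ is one too, so would be $y/8$. But all conjugates of $y/8$ lie in $(0,1/2]$, which is impossible. Moreover $E$ is not a rotation, so $\mathcal K$ contains no nontrivial rotation. We can therefore take $E'$ to be a wire step.

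Now measure arcs in the coordinate in which $\mathcal K$ acts by rotations. The inverse of $E'$ is not an isometry, so it expands some open arc. Every orbit of $E$ is dense. By compactness there are $j_0$, $\epsilon_0>0$ and $\Lambda>1$ such that:

- every arc of length at most $\epsilon_0$ is stretched by a factor at least $\Lambda$ by $(E^jE')^{-1}$, for some $j\le j_0$;
- every arc of length $\epsilon_0/2$ contains $E^j(2\omega_0)$, for some $j\le j_0$.

Both properties persist for $\omega$ near $\omega_0$, with a slightly smaller $\Lambda$ and with $\epsilon_0$ in place of $\epsilon_0/2$. Pull the target arc back until its length exceeds $\epsilon_0$. This gives a reflector of length $O(\log(1/\delta))$. Finitely many such neighbourhoods cover the frequencies not handled by Steps 1 and 2. ∎

## 4 Walk across a slab

Consider percolation on the cylinder $\mathbb Z\times(\mathbb Z/N\mathbb Z)^{d-1}$, and put $M=N^{d-1}$. A *layer* is a set of vertices with fixed $x_1$. The slab of length $L$ consists of the edges meeting the layers $1,\dots,L-1$. Its leaves in layers $0$ and $L$ are the left and right ports. Its conductance is

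$$
g(\omega)=\sum_{a\text{ left},\ b\text{ right}}|W_{ba}|^2\le M .
$$

**Proposition 4.** *There are $\gamma,A>0$ with the following property. For every large integer $w$ there are integers $L,\ell\le e^{Aw}$ such that, whenever $\ell$ divides $N$,*

$$
\int_0^{2\pi}\langle g(\omega)\rangle\,\frac{d\omega}{2\pi}\le CMe^{-\gamma w}.
$$

Sections 4.1–4.4 prove this. Throughout, $w$ is large and

$$
\delta=e^{-w/(3B)},\qquad \ell=\lceil1/\delta\rceil .
$$

### 4.1 Probes

**Good frequencies.** By Lemma 3, reflectors of length at most $w$ have $\delta$-dense angles when

$$
|\sin\omega|\ge3B/w,\qquad|\cos\omega|\ge\delta . \tag{6}
$$

There are at most $e^{Cw}$ such reflectors. The phase of each is a rational function of $z$ of degree at most $Cw$, so its total variation on the circle is at most $Cw$.

Divide the frequency circle into equal arcs of length $h\asymp e^{-C_1w}$. If $C_1$ is large, then $wh\le\delta$, and the arcs on which some reflector's phase varies by more than $\delta$ have total length at most $\delta$. Call an arc *good* if it is not one of these and its centre satisfies (6). Outside the set $|\sin\omega|\le4B/w$, the arcs that are not good have total length at most $C\delta$.

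**Holes.** Divide the layers $1,\dots,L-1$ into *slices* $1,\dots,J-1$, each $4w+11$ layers thick. The integer $J$, and with it $L$, is chosen below. We regard the left and right ports as slices $0$ and $J$.

Cut each slice into *cells* whose cross-section is a cube of side $\ell$. A cell carries the variables of its sites or, for bond percolation, of the edges leaving them in positive directions. Let $\mu$ be the percolation law of these variables.

Call a vertex $v$ in the middle layer of a cell *central* if it is at distance at least 20 from the sides of the cell. Put

$$
Q_v=v+[-2w,2w]\times[-13,13]^{d-1}.
$$

We define the *hole* $H$ at $v$ and its boundary $Y$ as follows.

- For bond percolation, $H=Q_v$, and $Y$ is its set of outside neighbours.
- For site percolation, find on each side of $v$ the first entirely closed column of $Q_v$ at horizontal distance greater than $w$. Then $H$ is the part of $Q_v$ strictly between these columns, and $Y$ consists of the open sites just above or below $H$. If a column is missing there is no hole. This has probability at most $Ce^{-cw}$.

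To *empty* the hole is to close all edges meeting it, or all its sites. Each $y\in Y$ has a unique neighbour $q\in H$. To insert a *probe at $y$*, we empty the hole, reopen the edge $yq$ (by opening $q$, in the site case), and make $q$ a port.

A probe can be closed by any reflector of length at most $w$, using only the hole. Lay the reflector along the axis, with its root two steps from the left end of $H$, and join $q$ to the root by a wire. For bond percolation the wire follows the surface of $H$ to the centre of its left face. For site percolation it takes one step inward, follows that row to the leftmost column of $H$, and follows that column to the axis. In the site case this opens no unwanted edges.

The wire has length at most $Cw$ and only rotates the angle. So, for each good arc $I$ and each unimodular $\rho$, we can fix a closure whose phase is within $C\delta$ of $\rho$ throughout $I$.

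**The probe model.** A *probe cell* is generated by drawing a configuration from $\mu$, a uniform central vertex $v$, and a uniform $y\in Y$, and inserting a probe at $y$. If there is no hole, or $Y$ is empty, the configuration is left unchanged.

Close the probe in the way just fixed for $I$, with $\rho$ uniform. The result is an ordinary configuration, with some law $\nu_I$. Given $v$, only a fixed set of at most $Cw$ variables can have changed. Hence $\nu_I\le e^{C_2w}\mu$, with $C_2$ independent of $\ell$. Choose

$$
\epsilon=\min\big(e^{-C_2w},\,h^{2d+1},\,\delta\big),\qquad J=\big\lceil\ell^{d-1}\delta^{-1/2}/\epsilon\big\rceil . \tag{7}
$$

Then $L,\ell\le e^{Aw}$ for a constant $A$, and

$$
\mu_I'=\frac{\mu-\epsilon\nu_I}{1-\epsilon}
$$

is a probability measure with $\mu'_I\le2\mu$.

In the *probe model for $I$*, each cell is independently a probe cell with probability $\epsilon$, and otherwise has law $\mu'_I$. Closing all the probes by reflectors, with independent uniform $\rho$, gives exactly the original percolation law.

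We write

$$
\langle\!\langle\,\cdot\,\rangle\!\rangle=\sum_{I\text{ good}}\int_I\frac{d\omega}{2\pi}\,\mathbb E_I[\,\cdot\,],
$$

where $\mathbb E_I$ is expectation in the probe model for $I$. A subscript $v$ means that the cell containing $v$ is instead drawn from $\mu$.

### 4.2 Absorption

We now show that a substantial current cannot avoid the probes. For a chosen set of input ports, define the intensity at a vertex $v$ by

$$
\mathcal I_v=\sum_{a\text{ input}}\sum_e|\psi_a(v,e)|^2 .
$$

**Lemma 5.** *If the inputs lie to the left of a layer, then the total transmission from them to ports on its right is at most $2d\sum_v\min(1,\mathcal I_v)$, summed over the layer.*

*Proof.* For any input vector, conservation of probability bounds the output on the right by $\sum_{v,e}|\psi(v,e)|^2$.

Consider the subspace of inputs whose waves vanish at every $v$ with $\mathcal I_v>1$. An orthonormal basis of this subspace contributes at most the sum of the remaining $\mathcal I_v$. Its codimension is at most $2d$ times the number of vertices with $\mathcal I_v>1$. Each unit vector in its orthogonal complement contributes at most one. ∎

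Next fix a central vertex $v$ with a hole, in a cell containing no port. Let superscripts $F$, $\varnothing$ and $y$ refer to the given filling, the emptied hole, and the probe at $y$. Let $\|G\|_v$ be the norm of $G$ compressed to the states within distance three of $Q_v$. For inputs outside the cell, let $\mathcal P_{v,y}$ be the total transmission into the probe at $y$.

**Lemma 6.** *We have*

$$
\mathcal I_v^F\le C\,\|G^F\|_v^2\,\big(1+\|G^\varnothing\|_v\big)^2\sum_{y\in Y}\mathcal P_{v,y}.
$$

*Proof.* Fix one input. The source term in (2) is the same in all these networks, so

$$
\psi^F-\psi^\varnothing=zG^F(K^F-K^\varnothing)\psi^\varnothing .
$$

The wave $\psi^\varnothing$ vanishes in $H$. Outside $H$ the two coins differ only at vertices $y\in Y$. By (1), their difference applied to $\psi^\varnothing$ has norm at most $C|s_y(\psi^\varnothing)|$ there. Thus

$$
\sum_e|\psi^F(v,e)|^2\le C\|G^F\|_v^2\sum_{y\in Y}|s_y(\psi^\varnothing)|^2 . \tag{8}
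$$

If $y$ is isolated once the hole is emptied, its term is zero. Otherwise $y$ has degree at least two with the probe attached, so $\lambda_y\ge1/d$. Nothing arrives at $y$ from the probe, and so the probe's output is $o_y=z\lambda_ys_y(\psi^y)$.

The vector $(K^y-K^\varnothing)\psi^y$ has contributions only from $y$ and from the port. Both have norm at most $C|o_y|$. From

$$
\psi^y-\psi^\varnothing=zG^\varnothing(K^y-K^\varnothing)\psi^y
$$

we obtain $|s_y(\psi^\varnothing)|\le C(1+\|G^\varnothing\|_v)|o_y|$. Substitute this in (8) and sum over the inputs. ∎

Large resolvents are controlled by averaging over frequency, as in Kolmogorov's bound for conjugate functions. Some care is needed because the probe model depends on the arc. If there is no hole, we set $G^\varnothing=G^F$.

**Lemma 7.** *For $G=G^F$ and for $G=G^\varnothing$, we have $\langle\!\langle\,\|G\|_v^{1/2}\rangle\!\rangle_v\le Cw^2$.*

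*Proof.* The compression has at most $Cw^2$ entries. By polarization, it suffices to prove $\langle\!\langle|\Theta|^{1/2}\rangle\!\rangle_v\le C$ for each fixed unit vector $\eta$ supported within distance three of $Q_v$.

By (3), $f=\operatorname{Re}\Theta^{1/2}$ is positive and harmonic in the disc, with $f\le|\Theta|^{1/2}\le\sqrt2f$. Let $z_I$ be the point of modulus $1-h$ in the direction of the centre of $I$. Its Poisson kernel is at least $c/h$ on $I$, so

$$
\int_If(e^{i\omega})\,d\omega\le Ch\,f(z_I). \tag{9}
$$

Define $\Theta_0$ and $f_0$ in the same way after closing all the probes by reflectors. Their laws are determined by ordinary percolation and do not depend on $I$.

We have $\Theta(z)=1+2\sum_{n\ge1}z^n\langle\eta|K^n|\eta\rangle$. If no probe cell lies within distance $2h^{-2}$ of $v$, the terms of $\Theta$ and $\Theta_0$ with $n\le h^{-2}$ agree. In that case $|\Theta(z_I)-\Theta_0(z_I)|\le1$. The complementary event has probability at most $C\epsilon h^{-2d}\le Ch$, and $|\Theta(z_I)|\le2/h$ always. Therefore

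$$
\mathbb E f(z_I)\le C\,\mathbb E f_0(z_I)+C .
$$

Harnack's inequality gives $hf_0(z_I)\le C\int_If_0((1-h)e^{i\omega})\,d\omega$. Summing (9) over the good arcs and using $f_0(0)=1$ completes the proof. ∎

For $0\le i\le j<J$, let $\Phi(i,j)$ be the $\langle\!\langle\cdot\rangle\!\rangle$-average of the total transmission from ports in slices up to $i$ to ports in slices beyond $j$. Lemma 5, or the number of right ports if $i=J-1$, gives $\Phi(i,i)\le CM$.

For $i<j$, the difference $\Phi(i,j-1)-\Phi(i,j)$ is the mean transmission into the probes of slice $j$. A cell has at most $\ell^{d-1}$ central vertices, and $|Y|\le Cw$. Hence

$$
\Phi(i,j-1)-\Phi(i,j)\ge\frac{c\,\epsilon}{w\,\ell^{d-1}}\sum_{v}\Big\langle\!\!\Big\langle\sum_{y\in Y}\mathcal P_{v,y}\Big\rangle\!\!\Big\rangle_v . \tag{10}
$$

Here $v$ runs over the central vertices of slice $j$, and the inner sum is zero if there is no hole.

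Now apply Lemma 5 to the middle layer of slice $j$. Non-central vertices and probe cells contribute at most $CM\delta$ on average. For the other vertices we use $\mu_I'\le2\mu$. A missing hole has probability at most $Ce^{-cw}$. By Lemma 7, the event that either resolvent norm exceeds $\delta^{-1/9}$ has weight at most $Cw^2\delta^{1/18}$. Outside these events, Lemma 6 applies with a prefactor at most $C\delta^{-4/9}$. Together with (10), this gives

$$
\Phi(i,j)\le CM\big(e^{-cw}+w^2\delta^{1/18}\big)+\frac{Cw\,\ell^{d-1}}{\epsilon\,\delta^{4/9}}\big[\Phi(i,j-1)-\Phi(i,j)\big].
$$

The last term telescopes in $j$. By (7), $\ell^{d-1}/(\epsilon J)\le\delta^{1/2}$. We conclude that

$$
\frac1{J^2}\sum_{0\le i\le j<J}\Phi(i,j)\le CM\big(e^{-cw}+w^2\delta^{1/18}+J^{-1}\big)\le CMe^{-c'w}. \tag{11}
$$

### 4.3 Closing the probes

Label each port by its slice number. Two ports $n$ slices apart are counted in $n(n+1)/2$ of the terms $\Phi(i,j)$. Using the symmetry of $W$,

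$$
\langle\!\langle\mathcal E(W)\rangle\!\rangle\le4\sum_{0\le i\le j<J}\Phi(i,j).
$$

Close the probes one at a time with independent uniform phases. By Lemma 2(a), the mean of $\mathcal E$ never increases. At the end only the left and right ports remain, and $\mathcal E=2J^2g$. So (11) bounds the mean conductance with these ideal phases by $CMe^{-c'w}$.

Next replace the ideal phases, one at a time, by the phases of the chosen reflectors. Each moves by at most $C\delta$. At each replacement we condition on the other phases and regard that port as the last to be closed. For unitary matrices, the change in $g$ is at most twice the trace norm of the change in $W$. By Lemma 2(b), each replacement therefore costs at most $C\delta$ on average.

The expected number of probes is at most $\epsilon JM/\ell^{d-1}\le2M\delta^{-1/2}$. The total cost is thus at most $CM\delta^{1/2}$. The network now has the original percolation law, so

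$$
\sum_{I\text{ good}}\int_I\langle g\rangle\,d\omega\le CMe^{-cw}. \tag{12}
$$

### 4.4 Low frequencies

It remains to treat $\Omega=\{\omega:|\sin\omega|\le k\}$, where $k=4B/w$. Here the leaves act as traps, and we use a Lifshitz-tail argument.

For a wave in the ordinary slab, put $f(x)=\lambda_xs_x(\psi)$ away from the ports. Then $f$ vanishes at leaves, and $f(x)=\psi(x,e)+\chi(x,e)$ on each open edge. For an open edge $e=\{x,y\}$ not meeting a port, (2) gives

$$
f(y)=z\chi(x,e)+z^{-1}\psi(x,e).
$$

Summing over the open edges at a vertex of degree at least two gives

$$
\frac1{\deg x}\sum_{y\sim x}f(y)=f(x)\cos\omega . \tag{13}
$$

Let $v$ lie in a middle layer of the slab, and run simple random walk from $v$ on the open graph for $n\le Cw^3$ steps. Both $L$ and $N$ are much larger than $n$. Let $\pi_v$ be the probability that this walk visits no leaf. Set $\pi_v=0$ if $v$ is not connected to a port, since $f(v)=0$ in that case. Iterating (13), and using Cauchy–Schwarz and (4), we get

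$$
\int_\Omega\sum_a|f_a(v)|^2\,d\omega\le C(1-k^2)^{-n}\pi_v . \tag{14}
$$

We claim that $\langle\pi_v\rangle\le Ce^{-cm}$ when $n=C_3m^3$ and $m\le w$, for a suitable integer $C_3$.

Barnes and Feige [14] proved that, on a connected graph with at least $\mathcal M$ edges, the expected time for simple random walk to traverse $\mathcal M$ distinct edges is $O(\mathcal M^2)$. Take $\mathcal M=dm$ and apply Markov's inequality on $m$ successive time intervals. If $v$ is connected to a port, the walk visits at least $m$ vertices by time $n$, except with probability $2^{-m}$.

Now tile the lattice by cubes of side five, and reveal the edges or neighbouring sites at a vertex only when the walk first visits it. In each cube other than the starting one we make one trial.

- For bond percolation, the trial starts on first entry. No edge inside the cube has yet been revealed. With probability at least $c$, the open edges inside it form exactly a shortest path from the entry point to the centre.
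- For site percolation, the trial starts on the first visit to a vertex of the square that is not a corner. The inner $3\times3$ square is still unrevealed. With probability at least $c$, its open sites form exactly a shortest path from the site adjacent to the walker to the centre.

In either case the centre is then a leaf, and the walk follows the path to it with probability bounded below. So, given the past, each trial has probability at least $c$ of reaching a leaf before another trial starts. Visiting $m$ vertices starts at least $cm-C$ trials. In the site case this is because corners occur only in isolated groups of four. The claim follows.

Choose $m=\lfloor c_0/k\rfloor$ with $c_0$ small. Then $(1-k^2)^{-n}\le e^{2C_3c_0^2m}$, so the average of (14) is at most $Ce^{-c/k}$.

Finally, $g$ is the net current across the middle layer, summed over the left inputs. The current on the edge $e$ to the right of $v$ satisfies

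$$
\big|\,|\chi(v,e)|^2-|\psi(v,e)|^2\big|\le2|f(v)|\,\|\psi(v,\cdot)\| .
$$

Cauchy–Schwarz and (4) now give $\int_\Omega\langle g\rangle\,d\omega\le CMe^{-cw}$.

The frequencies covered neither by this bound nor by (12) have total length at most $C\delta$, and $g\le M$ there. This proves Proposition 4. ∎

### 4.5 Scaling analysis

We now prove Theorem 1. For large $t$, take $w=\lfloor(\log t)/(2A)\rfloor$, so that $L\le\sqrt t$. Let $N>2t+4$ be a multiple of $\ell$. On the cylinder, let $P_-$ and $P_+$ project onto $x_1\le0$ and $x_1\ge L$, and put

$$
V=P_+U^tP_- .
$$

Split each path contributing to $V$ at its first arrival in layer $L$, and at its last departure from layer $0$ before that arrival. This gives

$$
V=\sum_{i,j=0}^tO_i\,T_{t-i-j}\,D_j .
$$

The three factors are as follows.

- $D_j$ gives, up to the sign of the port coin, the amplitudes leaving layer $0$ to the right at time $j$, for the walk killed on reaching layer $L$.
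- $T_n$ is the coefficient of $z^n$ in the left-to-right block of $W$, and $T_n=0$ for $n\le0$.
- $O_i$ is $P_+U^i$ restricted to the right port states.

Each $O_i$ and $D_j$ is a contraction of rank at most $M$. Write $V=O\,\mathcal T D$ as a product of block matrices, with $\mathcal T_{ij}=T_{t-i-j}$. In Hilbert–Schmidt norm, using Parseval's identity for $\mathcal T$,

$$
\|O\|_2^2,\ \|D\|_2^2\le(t+1)M,\qquad\|\mathcal T\|_2^2\le(t+1)\int g\,\frac{d\omega}{2\pi}.
$$

Horn's inequality [15] implies Hölder's inequality for Schatten norms with any positive exponents. In particular, the singular values $\varsigma_n$ of $V$ satisfy

$$
\sum_n\varsigma_n^{2/3}\le\big(\|O\|_2\|\mathcal T\|_2\|D\|_2\big)^{2/3}.
$$

They are at most one, so $\|V\|_2^2\le\sum_n\varsigma_n^{2/3}$. Jensen's inequality and Proposition 4 then give

$$
\langle\|V\|_2^2\rangle\le CMt\,e^{-\gamma w/3}. \tag{15}
$$

Let $P_e(x,t)$ be the position distribution on $\mathbb Z^d$ for the initial state $|0,e\rangle$. In $t$ steps the walk cannot detect the periodic boundary. By translation invariance,

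$$
\langle\|V\|_2^2\rangle=M\sum_e\sum_x(x_1-L+1)_+\,\langle P_e(x,t)\rangle .
$$

Lattice symmetry gives the same bound in each of the $2d$ directions. Writing $\mathcal R(t)=\sum_{e,x}|x|P_e(x,t)$, we obtain from (15)

$$
\langle\mathcal R(t)\rangle\le C\big(L+te^{-\gamma w/3}\big)\le Ct^\alpha,\qquad\alpha=\max\Big(\frac12,\,1-\frac{\gamma}{6A}\Big)<1 .
$$

The distance $\bar r(t)$ is a positive quadratic form in the initial coin state, with trace $\mathcal R(t)$. So $\bar r(t)\le\mathcal R(t)$ for every initial state, which proves the averaged bound.

For the almost sure bound, take $t_n=n^\kappa$ with an integer $\kappa>2/(1-\alpha)$. Markov's inequality and the Borel–Cantelli lemma give $\mathcal R(t_n)\le t_n^{(1+\alpha)/2}$ for all large $n$. One step changes $\bar r$ by at most one, and $t_{n+1}-t_n\le Ct_n^{1-1/\kappa}$. Any $\alpha'<1$ larger than both $(1+\alpha)/2$ and $1-1/\kappa$ therefore works. ∎

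## 5 Summary and discussion

Any positive density of missing bonds or sites lowers the spreading exponent of the walk of [1] strictly below one. The reduction persists for all times, cannot be avoided by choosing the initial coin state, and occurs on almost every lattice. For bond percolation it holds in every dimension. This answers the question in [1] of whether very rare defects can destroy linear spreading, and it replaces a fit over 140 steps by a proved upper bound.

The mechanism is a balance between two exponential scales. A reflector of length $w$ is exponentially rare, but it tunes a phase with exponential accuracy. A slab of length $e^{O(w)}$ contains enough reflectors to reduce its transmission by a factor $e^{-\gamma w}$, which is a power of the length.

Our bound is far from the behaviour seen numerically. The exponent supplied by the proof is very close to one and deteriorates as $p\to1$. We have not shown that $\alpha\le1/2$ for all $p<1$, as the step proposed in [1] and the simulations in [2] would suggest, and we give no lower bound on the spreading.

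Two features of the model also limit the argument. Section 4.4 and the low-frequency reflectors use the minus sign at leaves prescribed in [1], so the theorem is not claimed for the opposite sign. For site percolation in three or more dimensions, a site on a ridge of the hole touches two outside sites, and Lemma 6 would need a different construction.

## References

[1] G. Leung, P. Knott, J. Bailey and V. Kendon, *Coined quantum walks on percolation graphs*, arXiv:1006.1283 (2010).

[2] R. Duda, M. N. Ivaki, I. Sahlberg, K. Pöyhönen and T. Ojanen, *Quantum walks on random lattices: Diffusion, localization and the absence of parametric quantum speed-up*, arXiv:2210.05310.

[3] B. Kollár, T. Kiss, J. Novotný and I. Jex, *Asymptotic dynamics of coined quantum walks on percolation graphs*, arXiv:1204.6149.

[4] A. Joye and M. Merkli, *Dynamical localization of quantum walks in random environments*, arXiv:1004.4130.

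[5] A. Ahlbrecht, V. B. Scholz and A. H. Werner, *Disordered quantum walks in one lattice dimension*, arXiv:1101.2298.

[6] H. Abdul-Rahman, T. A. Jackson and Y. Salah, *Absence of ballistic transport in quantum walks with asymptotically reflecting sites*, arXiv:2604.20654.

[7] A. Joye, *Dynamical localization for d-dimensional random quantum walks*, arXiv:1201.4759.

[8] A. Joye, A. Schaefer and S. Warzel, *Dynamical localization for general scattering quantum walks*, arXiv:2602.12760.

[9] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint, github.com/openai/math (September 2026).

[10] L. Li, S. Liu and L. Zhang, *Localization near the edge for the lattice Anderson-Bernoulli model on general dimension*, arXiv:2609.30209.

[11] M. Büttiker, *Role of quantum coherence in series resistors*, Phys. Rev. B **33**, 3020 (1986).

[12] H. Förster, P. Samuelsson, S. Pilgram and M. Büttiker, *Voltage and dephasing probes: a full counting statistics discussion*, arXiv:cond-mat/0609544.

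[13] E. Feldman and M. Hillery, *Scattering theory and discrete-time quantum walks*, Phys. Lett. A **324**, 277 (2004).

[14] G. Barnes and U. Feige, *Short random walks on graphs*, SIAM J. Discrete Math. **9**, 19 (1996).

[15] A. Horn, *On the singular values of a product of completely continuous operators*, Proc. Natl. Acad. Sci. USA **36**, 374 (1950).
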